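\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}
\numberwithin{equation}{section}

\newcommand{\Hh}{\mathbb H}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\g}{\mathfrak g}
\newcommand{\X}{\mathfrak X}
\newcommand{\sL}{\mathsf L}
\newcommand{\sU}{\mathsf U}
\newcommand{\IC}{\operatorname{IC}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}

\title{Jantzen filtrations and intersection forms on Slodowy slices}
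\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Ciubotaru's theorem on standard modules of
equal-parameter graded affine Hecke algebras: for a real central character and
a dominant deformation direction, the Jantzen layers are semisimple and their
multiplicities are read off from local intersection cohomology. The Jantzen
form is realized as the equivariant intersection form of a Springer fibre over
a Slodowy slice. Torus localization and hard Lefschetz on an ordinary
projective space identify its filtration with the perverse filtration.
Semisimplicity is then checked on the undeformed module, one generator at a
time.
\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be the Lie algebra of a connected reductive group $G$ over $\C$.
Choose a Borel subgroup $B$ and a maximal torus $T\subset B$. Write
$\mathfrak t$ for the Lie algebra of $T$, $\mathfrak t_{\mathbb R}$ for the
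real span of its cocharacters, $\Delta$ for the simple roots, and $W$ for the
Weyl group. The equal-parameter graded affine Hecke algebra
$\Hh=\C[W]\otimes\operatorname{Sym}(\mathfrak t^*)$ has the cross relation
\begin{equation}\label{eq:cross}
 \xi\cdot s_\alpha-s_\alpha\cdot s_\alpha(\xi)=\langle\xi,\alpha^\vee\rangle
 \qquad(\alpha\in\Delta,\ \xi\in\mathfrak t^*).
\end{equation}
The elements $s_\alpha$ and $\xi$ are called the \emph{generators}.
Contragredients, denoted by $(-)^\vee$, are formed with the anti-involution
that fixes every generator.

Fix $\sigma\in\mathfrak t_{\mathbb R}$ and put
\[
 G_\sigma=Z_G(\sigma),\qquad
 \X=\{x\in\g:[\sigma,x]=x\},\qquad
 \widetilde\X=\{(x,\mathfrak b):x\in\X\cap\mathfrak b,\ \sigma\in\mathfrak b\},
\]
where $\mathfrak b$ runs over the Borel subalgebras. The connected group
$G_\sigma$ has finitely many orbits on $\X$ \cite[Section~8.1]{CG}. The variety
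$\widetilde\X$ is smooth and the projection $p:\widetilde\X\to\X$ is proper.
Let $\omega$ denote the dualizing complex. By the equivariant decomposition
theorem \cite[Section~5.3]{BL}, we may fix a $G_\sigma$-equivariant isomorphism
\begin{equation}\label{eq:decomposition}
 K:=p_*\omega_{\widetilde\X}\simeq\bigoplus_\delta V_\delta\otimes\IC_\delta .
\end{equation}
Here $\delta=(\mathcal O_\delta,\mathcal L_\delta)$ is an orbit with an
irreducible equivariant local system, $\IC_\delta$ is its perverse intersection
complex, and $V_\delta\ne0$ is a graded vector space. The pairs that occur are
the \emph{labels}. As $K$ is self-dual up to shifts of its summands,
$\delta^\dagger=(\mathcal O_\delta,\mathcal L_\delta^\vee)$ is again a label.

For a label $\gamma$, choose $y_\gamma\in\mathcal O_\gamma$, with inclusion
$i_\gamma$ into $\X$. Put $d_\gamma=\dim\mathcal O_\gamma$ and
$A_\gamma=\pi_0Z_{G_\sigma}(y_\gamma)$, and let $\rho_\gamma$ be the
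representation of $A_\gamma$ on the fibre of $\mathcal L_\gamma$. The local
intersection cohomology polynomials are
\[
 \widehat P_{\gamma\delta}(u)=\sum_{j\geq0}
 \dim\Hom_{A_\gamma}\bigl(\rho_\gamma^\vee,
 H^{j-d_\delta}(i_\gamma^*\IC_{\delta^\dagger})\bigr)u^j .
\]

The principal Springer parametrization, recalled in Section~\ref{sec:standard},
attaches to $\gamma$ a Langlands standard module
$X_\gamma=\Hh\otimes_{\Hh_M}Y_\gamma$ with simple quotient $L_\gamma$. Here $M$
is a standard Levi subgroup, with simple roots $\Delta_M$, and $Y_\gamma$ is a
simple tempered $\Hh_M$-module twisted by a dominant central parameter $\nu$.
As $\sigma$ varies, these are all the standard modules with real central
character. The labels $\gamma$ and $\gamma^\dagger$ have the same $M$ and $\nu$.

A rational cocharacter $\eta$ of $Z(M)^\circ$ is a \emph{dominant direction} if
$\langle\alpha,\eta\rangle>0$ for all $\alpha\in\Delta\setminus\Delta_M$. Put
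$\A=\C[[t]]$. Replacing $\nu$ by $\nu+t\eta$ gives the standard lattice
\begin{equation}\label{eq:lattice}
 \mathbf X_\gamma=\Hh\otimes_{\Hh_M}(Y_\gamma\otimes\A),
 \qquad \xi\text{ acting on }Y_\gamma\otimes\A\text{ by }
 \xi\otimes1+1\otimes t\langle\xi,\eta\rangle .
\end{equation}
A map of lattices is \emph{primitive} if it is nonzero modulo $t$. There is a
primitive intertwiner $I:\mathbf X_\gamma\to\mathbf X_{\gamma^\dagger}^\vee$,
unique up to $\A^\times$ and invertible over $\C((t))$; these facts are
recovered below. The \emph{Jantzen filtration} $J^nX_\gamma$ is the image of
$I^{-1}(t^n\mathbf X_{\gamma^\dagger}^\vee)$ in
$X_\gamma=\mathbf X_\gamma/t\mathbf X_\gamma$. It is unchanged when $\eta$ is
multiplied by a positive integer, so $\eta$ will be taken integral.

\begin{maintheorem}[Ciubotaru \cite{Ci}]
For every real $\sigma$, every label $\gamma$, and every dominant direction
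$\eta$, the layers $\gr_J^nX_\gamma=J^nX_\gamma/J^{n+1}X_\gamma$ are
semisimple, $\gr_J^0X_\gamma=L_\gamma$, and for every label $\delta$,
\begin{equation}\label{eq:main}
 \sum_{n\geq0}[\gr_J^nX_\gamma:L_\delta]\,v^n
 =v^{d_\delta-d_\gamma}\widehat P_{\gamma\delta}(v^{-1}).
\end{equation}
\end{maintheorem}

\subsection*{The method}

The theorem concerns a filtration of the undeformed module, and the proof keeps
the Hecke action and the deformation apart as far as possible. At $t=0$, the
decomposition \eqref{eq:decomposition} defines a filtration $F$ of $X_\gamma$
whose layers are sums of the spaces $V_\delta$. Over $\A$, the intertwiner is
the intersection form of the Springer fibre over the \emph{full} Slodowy slice,
where invariance under the generators is easy to see. From that point on, the
equality $J=F$ is a statement about a bilinear form alone. Passing to torus
fixed points multiplies the form by an invertible Euler class, and hard
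Lefschetz computes the filtration of the resulting form. Finally
$V_\delta=\gr_F^0X_\delta=\gr_J^0X_\delta$ is a Langlands quotient, so the
layers are semisimple.

\subsection*{Relation with earlier work}

Rogawski \cite{Ro} introduced the filtration for affine Hecke algebras. In type
$A$ the theorem was announced by Ginzburg \cite{Gi} and proved by Suzuki
\cite{Su}; a recent geometric treatment is due to Droschl \cite{Dr}. The
general statement is \cite[Conjecture~6.2.2]{BC}, and it was proved in
\cite{Ci}. From that paper we keep the use of Lusztig's induction theorem, the
contracting graded slice, and the comparison of primitive maps.

Proposition~\ref{prop:local} is a form of the ``fundamental example'' of
Bernstein and Lunts \cite[Chapter~14]{BL}. Its application to Jantzen
filtrations of Hecke modules is credited in \cite{Ci} to Grojnowski \cite{Gr};
see also \cite{FH,Wi}. The filtration $F$ and the argument with degrees of Ext
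groups come from \cite[Section~8.6]{CG}, and the passage to fixed points is
modelled on \cite{L2}. Intersection pairings on slices appear in
\cite[Section~8.5]{CG} and, in $K$-theory, in \cite{L4}.
Lemma~\ref{lem:unique} is the usual weight argument of the Langlands
classification \cite{Ev}.

What is new is the shorter route between these ingredients. The proof in
\cite{Ci} carries the deformed Hecke action to the fixed locus. It uses the
realization of the completed Hecke algebra as an Ext algebra, a residual
grading, purity arguments for base change from a stabilizer, hard Lefschetz on
a quotient stack, and generic invertibility of algebraic intertwiners. None of
these is needed here. Nor do we assume Lusztig's multiplicity formula, which is
the case $v=1$ of \eqref{eq:main}.

\subsection*{Conventions and organization}

Coefficients are complex, and $H_\bullet$ is Borel--Moore homology. For a torus
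$C$, the ring $H_C^\bullet=H_C^\bullet(\mathrm{pt})$ consists of the polynomial
functions on $\operatorname{Lie}C$, the Chern class of a character being its
differential. In particular $H^\bullet_{\C^\times}=\C[t]$ with $\deg t=2$.

Section~\ref{sec:standard} states the results quoted about standard modules
and proves uniqueness of the intertwiner. Section~\ref{sec:local} contains the
Lefschetz calculation and the construction of $F$. Section~\ref{sec:slice}
compares $J$ with $F$ and proves the theorem.

\section{Standard modules and valuation filtrations}\label{sec:standard}

\subsection{The geometric realization}

Let $\pi:\widetilde\g=\{(x,\mathfrak b):x\in\mathfrak b\}\to\g$ be the
Grothendieck--Springer map, and put $\B_y=\pi^{-1}(y)$ and
$\mathcal K=\pi_*\omega_{\widetilde\g}$. The group $G\times\C^\times$ acts on
$\g$ by $(g,z)x=z^{-2}\operatorname{Ad}(g)x$, and compatibly on $\widetilde\g$.
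Since $\pi$ is small, $\mathcal K$ is a shift of the intermediate extension of
its restriction to the regular semisimple set, over which $\pi$ is a
$W$-covering.

Each generator gives an equivariant morphism from $\mathcal K$ to a shift of
$\mathcal K$. The reflection $s_\alpha$ acts as minus the deck transformation.
A character $\xi$ acts as the Chern class of the line bundle on the flag
variety on whose fibre $B$ acts by $-\xi$, and this is extended linearly to
$\mathfrak t^*$. The two minus signs build in the Iwahori--Matsumoto
involution, which converts Lusztig's conventions into those of the Langlands
classification.

Let $C\to G\times\C^\times$ be a homomorphism from a torus that fixes a
nilpotent element $y$. The generators then act on
$H_\bullet^C(\B_y)=H_C^\bullet(i_y^!\mathcal K)$, where $i_y$ is the inclusion
of $y$. We quote five results about these modules.

\begin{enumerate}[label=\textup{(F\arabic*)},leftmargin=3em]
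\item The odd homology of $\B_y$ vanishes \cite{DLP}. Hence
$H_\bullet^C(\B_y)$ and $H_C^\bullet(\B_y)$ are finite free over
$H_C^\bullet$, are dual to each other under the cap product, and are compatible
with change of the torus $C$.
\item The operators satisfy the relations of $\Hh$, with the right side of
\eqref{eq:cross} multiplied by $2\mathbf r$, where $\mathbf r\in H_C^2$ is the
class of the projection to $\C^\times$ \cite[1.10--1.12]{L3}.
\end{enumerate}

Put $\chi=(\sigma,\frac12)$, and let $D\subset G\times\C^\times$ be the
smallest torus whose Lie algebra contains $\chi$. Then $\g^D=\X$ and
$\widetilde\g^D=\widetilde\X$. For $y\in\X$, evaluation at $\chi$ gives an
$\Hh$-module
\[
 E_y=\C_\chi\otimes_{H_D^\bullet}H_\bullet^D(\B_y)
\]
with a commuting action of $\pi_0Z_{G_\sigma}(y)$. By definition,
$X_\gamma=\Hom_{A_\gamma}(\rho_\gamma,E_{y_\gamma})$.

\begin{enumerate}[label=\textup{(F\arabic*)},leftmargin=3em,start=3]
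\item For each label $\gamma$, the module $X_\gamma$ is nonzero and has a
unique simple quotient $L_\gamma$. The map $\gamma\mapsto L_\gamma$ is a
bijection onto the simple modules with central character $W(-\sigma)$
\cite[Theorem~1.15]{L3}, \cite[Section~4]{So}.
\item Let $M$ be a standard Levi subgroup whose Lie algebra $\mathfrak m$
contains $\sigma$ and $y$, and let $\mathfrak u$ be the nilradical of the
standard parabolic subalgebra. Define $\B_y^M$ and $E_y^M$ using $M$ in place of
$G$. Direct image along the embedding $\B_y^M\to\B_y$,
$\mathfrak b\mapsto\mathfrak b+\mathfrak u$, commutes with the generators of
$\Hh_M$ in equivariant homology. If $\ad\sigma-1$ is invertible on
$\mathfrak u/[y,\mathfrak u]$, it induces an isomorphism
$\Hh\otimes_{\Hh_M}E_y^M\simeq E_y$ \cite[1.16 and Corollary~1.18]{L3}.
\item If $G$ is semisimple and $(y_\gamma,2\sigma,f)$ is an
$\mathfrak{sl}_2$-triple for some $f$, then $X_\gamma$ is simple and tempered:
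its weights lie in $-\sum_{\alpha\in\Delta}\mathbb R_{\geq0}\alpha^\vee$
\cite[Theorem~1.21]{L3}.
\end{enumerate}

We also use the localization theorem \cite[Section~3]{AB},
\cite[Theorem~6.2]{GKM}, in the following form.

\begin{enumerate}[label=\textup{(Loc)},leftmargin=3em]
\item Let a torus $C\supset D$ act on a variety $Z$. There is a product
$\theta\in H_C^\bullet$ of characters, each nontrivial on $D$, whose image in
$H_C^\bullet(Z\setminus Z^D)$ is zero. Direct image in homology and restriction
in cohomology along $Z^D\subset Z$ become bijective when $\theta$ is inverted.
\end{enumerate}
By the minimality of $D$, a character that is nontrivial on $D$ does not vanish
at $\chi$. Thus $\theta(\chi)\ne0$.

\subsection{The Langlands datum}\label{sec:datum}

Fix $\gamma$ and put $y=y_\gamma$. By the graded Jacobson--Morozov theorem
there is an $\mathfrak{sl}_2$-triple $(y,h,f)$ with $[\sigma,h]=0$ and
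$[\sigma,f]=-f$. The element
\[
 \nu=\tfrac12h-\sigma
\]
centralizes the triple. All the constructions above are $G$-equivariant, so
after conjugating $(\sigma,y,h,f)$ we may assume that
$\sigma,h\in\mathfrak t_{\mathbb R}$ and that $\nu$ is dominant. Put
\[
 M=Z_G(\nu),\qquad R=Z_M(y,h,f),\qquad N=\g^f\cap\X,
\]
where $\g^f=\ker\ad f$. The eigenvalues of $\ad h$ on $\g^f$ are at most $0$.
Hence those of $\ad\nu$ on $N$ are at most $-1$, and
\begin{equation}\label{eq:negative}
 N\subset\mathfrak u^-,
\end{equation}
the nilradical opposite to $\mathfrak u$. In particular $\ad\sigma$ does not
have the eigenvalue $1$ on
$\mathfrak u\cap\g^f\simeq\mathfrak u/[y,\mathfrak u]$, so (F4) applies.

The group $Z_G(y)$ is the semidirect product of $Z_G(y,h,f)$ and its unipotent
radical, and $\exp(\C\sigma)$ normalizes both factors. Taking fixed points
shows that $Z_{G_\sigma}(y)$ is the semidirect product of $R$ and a connected
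unipotent group. Hence $\pi_0R=A_\gamma$, and the same holds with $M$ in place
of $G$. The embedding in (F4) is $R$-equivariant, so
\[
 X_\gamma=\Hh\otimes_{\Hh_M}Y_\gamma,\qquad Y_\gamma=\Hom_R(\rho_\gamma,E_y^M).
\]
The connected centre of $M$ lies in $R^\circ$ and acts trivially on $\B_y^M$.
By (F5) for the derived group of $M$, the module $Y_\gamma$ is therefore
simple, and its weights lie in
\begin{equation}\label{eq:weights}
 \nu-\sum_{\alpha\in\Delta_M}\mathbb R_{\geq0}\alpha^\vee .
\end{equation}
Thus $(M,Y_\gamma,\nu)$ is the Langlands datum of $X_\gamma$. The same $M$ and
$\nu$ serve for $\gamma^\dagger$.

\subsection{The valuation filtration}

For a map $c:\sL\to\sL'$ of finite free modules over $\C[t]$ or $\A$, define
\[
 J_c^n=\bigl(c^{-1}(t^n\sL')+t\sL\bigr)/t\sL\ \subset\ \sL/t\sL .
\]
This filtration respects direct sums. It is unchanged by completion at $t$, and
by composing $c$ with an isomorphism of the target.

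\begin{lemma}[Uniqueness of the intertwiner]\label{lem:unique}
Any two primitive intertwiners
$\mathbf X_\gamma\to\mathbf X_{\gamma^\dagger}^\vee$ differ by a unit of $\A$.
If $c$ is one of them, then $X_\gamma/J_c^1=L_\gamma$.
\end{lemma}

\begin{proof}
Write $X,Y$ for $X_\gamma,Y_\gamma$, and $X',Y'$ for the modules labelled by
$\gamma^\dagger$. Choose a $W$-invariant inner product on
$\mathfrak t_{\mathbb R}$, and put $\varpi=(\nu,\cdot)\in\mathfrak t^*$. On the
set \eqref{eq:weights}, $\varpi$ takes the value $(\nu,\nu)$. A weight of $X/Y$
has the form $w\lambda$, with $\lambda$ in that set and $w\ne1$ of minimal
length in $wW_M$. Such a $w$ sends $\Delta_M$ to positive roots and does not
fix $\nu$, so
\[
 \varpi(w\lambda)\leq(\nu,w\nu)<(\nu,\nu).
\]
Hence $Y$ is the generalized $(\nu,\nu)$-eigenspace of $\varpi$ in $X$, and
likewise $Y'$ in $X'$.

Let $\phi:X\to X'^\vee$ be a homomorphism and $X_0\subset X$ a proper
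submodule. Since $Y$ is simple and generates $X$, we have $X_0\cap Y=0$. So
$(\nu,\nu)$ is not an eigenvalue of $\varpi$ on $\phi(X_0)$, and therefore
$\phi(X_0)$ annihilates $Y'$. Being a submodule, it annihilates $\Hh Y'=X'$,
and so it is zero. Thus a nonzero $\phi$ has image $L_\gamma$. Applied to
$c\bmod t$, whose kernel is $J_c^1$, this proves the second assertion.

Moreover, $\phi$ is determined by its restriction to the
$(\nu,\nu)$-eigenspaces, which is an $\Hh_M$-map $Y\to Y'^\vee$. By Schur's
lemma, $\dim\Hom_\Hh(X,X'^\vee)\leq1$. The intertwiners of lattices form a
finite free $\A$-module whose reduction modulo $t$ embeds in this space. It
therefore has rank at most one, and the primitive intertwiners are its
generators.
\end{proof}

\section{The local Lefschetz calculation and the perverse filtration}
\label{sec:local}

\subsection{The cone calculation}

Say that a perverse sheaf has \emph{finite monodromy} if it is a direct sum of
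intersection complexes of local systems with finite monodromy. This property
passes to direct summands and to direct images under finite maps. It is
preserved and detected by shifted pullback along smooth surjections with
connected fibres. Such a sheaf $\overline P$ on a projective space is
semisimple of geometric origin, so the hard Lefschetz theorem holds for it: the
$m$-th power of the hyperplane class maps $H^{-m}(\overline P)$ isomorphically
onto $H^m(\overline P)$ for $m\geq0$ \cite[Th\'eor\`eme~6.2.10]{BBD}.

\begin{proposition}[Local hard Lefschetz]\label{prop:local}
Let $\C^\times$ act linearly on a vector space $N$ with positive weights, let
$k:\{0\}\hookrightarrow N$, and let $P$ be an equivariant perverse sheaf on $N$
with finite monodromy. Consider the canonical map
\[
 c:\sL_!=H_{\C^\times}^\bullet(k^!P)\longrightarrow
 \sL_*=H_{\C^\times}^\bullet(k^*P).
\]
Both modules are finite free over $\C[t]$, and $c$ is injective with
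finite-dimensional cokernel. Moreover $\sL_!/t\sL_!=H^\bullet(k^!P)$, and
\[
 J_c^n=\bigoplus_{j\geq n}H^j(k^!P)\qquad(n\geq0).
\]
\end{proposition}

\begin{proof}
We may assume that $P$ is simple. If it is supported at $0$, then $c$ is the
identity of $\C[t]$ and the assertions are clear. Otherwise $H^j(k^!P)=0$ for
$j\leq0$, and $H^j(k^*P)=0$ for $j\geq0$. The Gysin sequences
\begin{equation}\label{eq:gysin}
 \cdots\to H^{j-1}(k^?P)\to\sL_?^{j-2}\xrightarrow{\ t\ }\sL_?^j
 \to H^j(k^?P)\to\cdots\qquad(?={!},\,{*})
\end{equation}
then show that $\sL_!^j=0$ for $j\leq0$, and that $t:\sL_*^{j-2}\to\sL_*^j$ is
bijective for $j\geq1$.

\step{Step 1: the punctured cone.}
Put $\sU=H_{\C^\times}^\bullet(N\setminus0,P)$. We claim that $\sU$ is finite
dimensional and that
\begin{equation}\label{eq:HL}
 t^{j+1}:\sU^{-j-2}\xrightarrow{\ \sim\ }\sU^j\qquad(j\geq-1).
\end{equation}
Choose coordinates $x_1,\dots,x_l$ on $N$ of weights $a_1,\dots,a_l$, and a
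common multiple $m$ of the $a_i$. The map
$\phi:N\setminus0\to\C^l\setminus0$ given by $x_i\mapsto x_i^{m/a_i}$ is
finite, and it is equivariant for the scalar action of weight $m$ on the
target. Thus $\sU$ is the equivariant cohomology of $\phi_*P$. The subgroup
$\mu_m$ acts trivially on $\C^l$, and only the $\mu_m$-invariant summand of
$\phi_*P$ contributes to this cohomology. The group $\C^\times/\mu_m$ acts
freely, so that summand is $q^*\overline P[1]$, where
$q:\C^l\setminus0\to\mathbb P^{l-1}$ and $\overline P$ is perverse with finite
monodromy. Hence $\sU^j=H^{j+1}(\mathbb P^{l-1},\overline P)$, and $t$ acts as
a nonzero multiple of the hyperplane class. Hard Lefschetz gives \eqref{eq:HL}.

\step{Step 2: a splitting of the stalk.}
The action contracts $N$ to $0$, so $\sL_*=H_{\C^\times}^\bullet(N,P)$, and
there is an exact sequence
\[
 \cdots\to\sL_!^j\xrightarrow{\ c\ }\sL_*^j\to\sU^j\to\sL_!^{j+1}\to\cdots.
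\]
For $j<0$ it gives $\sL_*^j\simeq\sU^j$. For $j\geq-1$, it then follows from
\eqref{eq:HL} that $t^{j+1}\sL_*^{-j-2}$ maps isomorphically onto $\sU^j$. So
$\sL_*\to\sU$ is surjective, $c$ is injective with cokernel $\sU$, and
\begin{equation}\label{eq:split}
 \sL_*^j=c(\sL_!^j)\oplus t^{j+1}\sL_*^{-j-2}\qquad(j\geq-1).
\end{equation}
We have seen that $t$ is injective on $\sL_*^j$ for $j\geq-1$. By \eqref{eq:HL}
it is also injective on $\sL_*^j\simeq\sU^j$ for $j\leq-2$. Thus the finitely
generated module $\sL_*$ and its submodule $\sL_!$ are free, and
\eqref{eq:gysin} gives $\sL_!/t\sL_!=H^\bullet(k^!P)$.

\step{Step 3: the filtration.}
Let $x\in\sL_!^j$ with $j\geq1$. Then $c(x)=tw$ for some $w\in\sL_*^{j-2}$. By
\eqref{eq:split} we can write $w=c(x')+t^{j-1}w'$, whence $c(x-tx')=t^jw'$.
Therefore $H^j(k^!P)\subset J_c^j$. On the other hand, if
$c(x)\in t^{j+1}\sL_*$, then $x=0$ by \eqref{eq:split}. Therefore
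$H^j(k^!P)\cap J_c^{j+1}=0$. Since the $J_c^n$ are decreasing graded subspaces,
the formula follows.
\end{proof}

\subsection{The perverse filtration of a standard module}

Let $y\in\X$ lie on an orbit of dimension $d$. The torus $D$ acts trivially on
$\B_y^D=p^{-1}(y)$. By (Loc), direct image gives an isomorphism
\begin{equation}\label{eq:E}
 \bigoplus_\delta V_\delta\otimes H^\bullet(i_y^!\IC_\delta)
 =H^\bullet(i_y^!K)=H_\bullet(\B_y^D)
 =\C_\chi\otimes_{H_D^\bullet}H_\bullet^D(\B_y^D)\xrightarrow{\ \sim\ }E_y .
\end{equation}
It is equivariant for $Z_{G_\sigma}(y)$, which acts on the left through the
second tensor factors. Let $F^nE_y$ be the image of
$\bigoplus_\delta V_\delta\otimes H^{\geq n+d}(i_y^!\IC_\delta)$, and put
$F^nX_\gamma=\Hom_{A_\gamma}(\rho_\gamma,F^nE_{y_\gamma})$.

\begin{proposition}[The layers of $F$]\label{prop:layers}
The subspaces $F^nX_\gamma$ are submodules. Each $V_\delta$ has an $\Hh$-module
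structure, independent of $\gamma$, such that
\begin{equation}\label{eq:layers}
 \gr_F^nX_\gamma\simeq\bigoplus_\delta V_\delta\otimes
 \Hom_{A_\gamma}\bigl(\rho_\gamma,H^{n+d_\gamma}(i_\gamma^!\IC_\delta)\bigr).
\end{equation}
Moreover $F^0X_\gamma=X_\gamma$ and $\gr_F^0X_\gamma=V_\gamma$.
\end{proposition}

\begin{proof}
\emph{Step 1: the generators act on $K$.}
Let $\kappa:\X\hookrightarrow\g$ and $Z=\pi^{-1}(\X)$. Then
$\kappa^!\mathcal K=\pi_*\omega_Z$ and $Z^D=\widetilde\X$. So there is a
$D$-equivariant distinguished triangle
\[
 K\xrightarrow{\ \iota\ }\kappa^!\mathcal K\longrightarrow\mathcal Q
 \xrightarrow{\ +1\ },
\]
where $\mathcal Q$ is the direct image of the dualizing complex of
$Z\setminus Z^D$. The class $\theta\in H_D^\bullet$ given by (Loc) acts as zero
on that dualizing complex, and hence on $\mathcal Q$. A generator $a$ acts on
$\kappa^!\mathcal K$, and the composite of $\theta a\iota$ with the map to
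$\mathcal Q$ vanishes. Therefore
\[
 \theta a\iota=\iota a'\quad\text{for some}\quad
 a'\in\Ext_D^\bullet(K,K)=H_D^\bullet\otimes\Ext^\bullet(K,K);
\]
the K\"unneth formula applies because $D$ acts trivially on $\widetilde\X$ and
$\X$. Put $a_K=a'(\chi)/\theta(\chi)\in\Ext^\bullet(K,K)$. Apply
$H_D^\bullet(i_y^!-)$ to the displayed identity and evaluate at $\chi$. This
shows that, for every $y\in\X$, the isomorphism \eqref{eq:E} carries the action
of $a_K$ to that of $a$.

\step{Step 2: degrees.}
The $\IC_\delta$ are pairwise nonisomorphic simple perverse sheaves. They have
no Ext groups in negative degrees, and so
\[
 \Ext^\bullet(K,K)=\bigoplus_\delta\operatorname{End}(V_\delta)\ \oplus
 \bigoplus_{\delta,\delta'}\bigoplus_{m>0}
 \Hom(V_\delta,V_{\delta'})\otimes\Ext^m(\IC_\delta,\IC_{\delta'}).
\]
The second summand maps $F^n$ into $F^{n+1}$. Let $a$ act on $V_\delta$ by the
component of $a_K$ in $\operatorname{End}(V_\delta)$. Then $a$ preserves $F$,
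and \eqref{eq:layers} is compatible with the action of $a$.

The group $H^j(i_\gamma^!\IC_\delta)$ vanishes for $j<d_\gamma$. For
$j=d_\gamma$ it is $\rho_\delta$ if $\mathcal O_\delta=\mathcal O_\gamma$, and
zero otherwise. Hence $F^0X_\gamma=X_\gamma$ and $\gr_F^0X_\gamma=V_\gamma$. In
particular each $V_\delta$ is a quotient of $X_\delta$, so the operators just
defined on it satisfy the relations of $\Hh$.
\end{proof}

\section{The slice comparison}\label{sec:slice}

Retain the notation of Section~\ref{sec:datum}, and let $\eta$ be an integral
dominant direction. Put $C=D\times\C^\times$, where $z\in\C^\times$ acts as
$\eta(z)^{-1}\in G$. The torus $C$ fixes $y$ and commutes with $R$. Evaluation
of the first factor at $\chi$ gives a homomorphism
$H_C^\bullet=H_D^\bullet[t]\to\A$. For a $C$-variety $Z$, write
$H_\bullet(Z)_\A$ and $H^\bullet(Z)_\A$ for the base changes of its equivariant
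homology and cohomology along this homomorphism. By (F1) and (F2),
\[
 \mathbf E=H_\bullet(\B_y)_\A
\]
is an $\Hh$-lattice with $\mathbf E/t\mathbf E=E_y$, and its $\A$-dual is
$\mathbf E^\vee=H^\bullet(\B_y)_\A$. Because $R$ commutes with $C$, it acts
$\A$-linearly on $\mathbf E$. This action factors through $A_\gamma$ and
commutes with $\Hh$.

\subsection{The integral family}

\begin{lemma}[The standard lattice]\label{lem:lattice}
There are isomorphisms of $\Hh$-lattices
\[
 \Hom_R(\rho_\gamma,\mathbf E)\simeq\mathbf X_\gamma,\qquad
 \Hom_R(\rho_\gamma,\mathbf E^\vee)\simeq\mathbf X_{\gamma^\dagger}^\vee,
\]
the first of which reduces to the identity of $X_\gamma$.
\end{lemma}

\begin{proof}
The cocharacter $\eta$ is central in $M$, so it acts trivially on the
Grothendieck--Springer space of $M$. On the line bundle attached to $\xi$, the
second factor of $C$ acts with weight $\langle\xi,\eta\rangle$. Hence
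$H_\bullet(\B_y^M)_\A=E_y^M\otimes\A$, with the action of $\Hh_M$ described in
\eqref{eq:lattice}. Direct image gives an $R$-equivariant homomorphism
\[
 \Hh\otimes_{\Hh_M}(E_y^M\otimes\A)\longrightarrow\mathbf E
\]
of finite free $\A$-modules. It is bijective modulo $t$ by (F4), and hence
bijective. Now take the multiplicity spaces of $\rho_\gamma$ and
$\rho_\gamma^\vee$, and use
$\Hom_R(\rho_\gamma,\mathbf E^\vee)=\Hom_R(\rho_\gamma^\vee,\mathbf E)^\vee$.
\end{proof}

\subsection{The intersection form}

The Slodowy slice $S=y+\g^f$ is stable under $C$ and $R$. It is transverse to
the adjoint orbits \cite[Section~7.4]{Sl}:
\begin{equation}\label{eq:transverse}
 \g=[\g,x]+\g^f\quad(x\in S),\qquad\text{the sum being direct for }x=y.
\end{equation}
So the action map $G\times S\to\g$ is smooth, and $\widetilde S=\pi^{-1}(S)$ is
a smooth variety of dimension $\dim S$. Direct image, Poincar\'e duality, and
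restriction define an $R$-equivariant map
\[
 c:\ \mathbf E=H_\bullet(\B_y)_\A\longrightarrow H_\bullet(\widetilde S)_\A
 \simeq H^\bullet(\widetilde S)_\A\longrightarrow H^\bullet(\B_y)_\A
 =\mathbf E^\vee .
\]
As a bilinear form on $\mathbf E$, it is the intersection form of $\B_y$ in
$\widetilde S$.

\begin{lemma}[Contravariance]\label{lem:contravariant}
The map $c$ is $\Hh$-linear.
\end{lemma}

\begin{proof}
We must show that each generator is self-adjoint for the form. For $\xi$, which
acts by a cohomology class of $\widetilde S$, this is the projection formula.

For $s_\alpha$, let $\mathcal K_S=\pi_*\omega_{\widetilde S}$ be the
$!$-restriction of $\mathcal K$ to $S$, and let $k:\{y\}\hookrightarrow S$. Let
$\beta:\mathcal K_S\to\mathbb D\mathcal K_S[2\dim S]$ be the Poincar\'e duality
isomorphism, where $\mathbb D$ is Verdier duality. Up to a shift, $c$ is
induced by
\[
 k^!\mathcal K_S\longrightarrow k^*\mathcal K_S\xrightarrow{\ \beta\ }
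 k^*\mathbb D\mathcal K_S=\mathbb Dk^!\mathcal K_S .
\]
The first arrow is natural, so it suffices to prove that
$\beta\circ s_\alpha=\mathbb D(s_\alpha)\circ\beta$. By transversality,
$\mathcal K_S$ is still a shifted intermediate extension from the regular
semisimple set, so the identity may be checked over that set. There $-s_\alpha$
is a holomorphic involution of the covering space. It preserves the orientation
and is therefore self-adjoint.
\end{proof}

\subsection{The filtration of the intersection form}

The Hecke action plays no part in the next proposition.

\begin{proposition}[Comparison of filtrations]\label{prop:comparison}
The map $c$ is invertible over $\C((t))$, and $J_c^n=F^nE_y$ for all $n\geq0$.
\end{proposition}

\begin{proof}
\emph{Step 1: pass to the fixed locus.}
The fixed locus $\widetilde S^D$ is smooth, and it equals $p^{-1}(S^D)$, where
$S^D=y+N$. Define $c^D:H_\bullet(\B_y^D)_\A\to H^\bullet(\B_y^D)_\A$ in the
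same way as $c$, using $\widetilde S^D$ in place of $\widetilde S$. Let
$\iota:\B_y^D\hookrightarrow\B_y$, and let $e$ be the equivariant Euler class
of the normal bundle of $\widetilde S^D$ in $\widetilde S$, restricted to
$\B_y^D$. The self-intersection formula gives
\[
 \iota^*\circ c\circ\iota_*=e\cdot c^D .
\]
The class $\theta$ of (Loc) maps to a unit of $\A$, so $\iota_*$ and $\iota^*$
are isomorphisms. Since $D$ acts trivially on $\B_y^D$, we have
$H^\bullet(\B_y^D)_\A=\prod_jH_{\C^\times}^j(\B_y^D)$. On each connected
component, the degree-zero term of $e$ in this ring is the product of the
values at $\chi$ of the normal weights of $D$. These are nonzero, so $e$ is a
unit. The reduction of $\iota_*$ modulo $t$ is the isomorphism \eqref{eq:E}. It
is therefore enough to prove the proposition for $c^D$.

\step{Step 2: restrict the decomposition to the slice.}
Let $j:S^D\hookrightarrow\X$ and $k:\{y\}\hookrightarrow S^D$, and put
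$d=d_\gamma$. By base change, $j^!K=p_*\omega_{\widetilde S^D}$. Again because
$D$ acts trivially, $c^D$ is the completion at $t$ of the canonical map
\[
 H_{\C^\times}^\bullet(k^!j^!K)\longrightarrow H_{\C^\times}^\bullet(k^*j^!K).
\]
The group $\C^\times$ acts through $G_\sigma$, so \eqref{eq:decomposition} is
equivariant for it. Up to shifts, the displayed map is thus the direct sum over
$\delta$ of the identity of $V_\delta$ tensored with the canonical map for
$P_\delta=j^!\IC_\delta[d]$.

For $x\in S^D$, take the $1$-eigenspace of $\ad\sigma$ in
\eqref{eq:transverse}. This gives $\X=[\operatorname{Lie}G_\sigma,x]+N$, with a
direct sum for $x=y$. Hence $G_\sigma\times S^D\to\X$ is smooth and $S^D$ has
codimension $d$. It follows that $P_\delta\simeq j^*\IC_\delta[-d]$ is the
intersection complex of the restriction of $\mathcal L_\delta$ to
$S^D\cap\mathcal O_\delta$. It is perverse, and it has finite monodromy because
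$A_\delta$ is finite.

\step{Step 3: apply hard Lefschetz.}
Since $\eta$ is dominant, \eqref{eq:negative} shows that $\eta^{-1}$ has
positive weights on $N$. Proposition~\ref{prop:local} therefore applies to each
$P_\delta$. Its canonical map is invertible over $\C((t))$, and the $n$-th term
of the associated filtration is
\[
 H^{\geq n}(k^!P_\delta)=H^{\geq n+d}(i_y^!\IC_\delta).
\]
Tensoring with $V_\delta$ and summing over $\delta$ gives $F^nE_y$.
\end{proof}

\subsection{Proof of the main theorem}

By Lemmas~\ref{lem:lattice} and~\ref{lem:contravariant},
$c_\gamma=\Hom_R(\rho_\gamma,c)$ is an intertwiner
$\mathbf X_\gamma\to\mathbf X_{\gamma^\dagger}^\vee$. The map $c$ is the direct
sum of its isotypic parts. So Proposition~\ref{prop:comparison} shows that
$c_\gamma$ is invertible over $\C((t))$ and that $J_{c_\gamma}^n=F^nX_\gamma$.
By Proposition~\ref{prop:layers}, the image of $c_\gamma\bmod t$ is
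$\gr_F^0X_\gamma=V_\gamma\ne0$. Hence $c_\gamma$ is primitive, and
Lemma~\ref{lem:unique} gives
\[
 J^nX_\gamma=F^nX_\gamma\quad(n\geq0),\qquad V_\gamma\simeq L_\gamma .
\]

Every label admits a dominant direction, so $V_\delta\simeq L_\delta$ for all
$\delta$. Formula \eqref{eq:layers} now reads
\[
 \gr_J^nX_\gamma\simeq\bigoplus_\delta L_\delta\otimes
 \Hom_{A_\gamma}\bigl(\rho_\gamma,H^{n+d_\gamma}(i_\gamma^!\IC_\delta)\bigr).
\]
This module is semisimple, and the $L_\delta$ are pairwise nonisomorphic by
(F3). By Verdier duality, the multiplicity of $L_\delta$ equals
\[
 \dim\Hom_{A_\gamma}\bigl(\rho_\gamma^\vee,
 H^{-n-d_\gamma}(i_\gamma^*\IC_{\delta^\dagger})\bigr).
\]
This is the coefficient of $u^{d_\delta-d_\gamma-n}$ in
$\widehat P_{\gamma\delta}(u)$, and it vanishes for $n<0$. Summing over $n$
gives \eqref{eq:main}.\qed

\section{The role of dominance}

The sign condition on $\eta$ was used once, in Step~3 of
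Proposition~\ref{prop:comparison}, to make the weights on $N$ positive. It
cannot be dropped: see \cite[Appendix~A]{Ci}, which builds on an example of
Williamson \cite{Wi}. The definition of $F$ does not involve $\eta$, so the
proof also shows that the submodules $J^nX_\gamma$ themselves are the same for
all dominant directions.

\end{document}
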